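\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal{B}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\Ind{\mathrm{Ind}}
\def\wt{\mathrm{wt}}
\def\dir{\mathrm{dir}}
\def\en{\mathrm{end}}
\def\one{\mathbf{1}}

\title{The alcove walk formula for Macdonald polynomials\\ without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Ram-Yip formula directly from the defining relations of the double affine
Hecke algebra. The proof is the same for all Lie types, allows unequal parameters, and
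gives the formula in the algebra itself as well as for the nonsymmetric and symmetric
Macdonald polynomials. Cherednik's duality theorem is not used. Its place is taken by one
identity, which is checked by asking whether two walls are parallel.
\end{abstract}

\section{Introduction}

The Macdonald polynomials of a root system can be built recursively with the intertwining
operators $\tau_j^\vee$ of the double affine Hecke algebra (DAHA). This construction is
due to Knop \cite{Kn} and Sahi \cite{Sa} in type $GL_n$ and to Cherednik \cite{Ch2} in
general. In 2008 Ram and Yip \cite{RY} made it explicit. They wrote a product of
intertwiners as a sum over alcove walks \cite[Thm.\ 2.2]{RY} and deduced monomial
expansions of the polynomials $E_\mu$ and $P_\mu$ \cite[Thms.\ 3.1 and 3.4]{RY}. Their
formulas are analogues for all types of those of Haglund-Haiman-Loehr \cite{HHL1,HHL2}, and
they specialize to those of Schwer \cite{Sc} and Gaussent-Littelmann \cite{GL}. The method
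was extended to Koornwinder polynomials in \cite{OS} (see also \cite{CGR}), and \cite{GR}
is a self-contained account in type $GL_n$.

The induction in \cite{RY} is short because the difficulty lies in its input. It needs
the relation $Y^{\lambda^\vee}\tau_0^\vee=\tau_0^\vee Y^{s_0^\vee\lambda^\vee}$, which is
not visible in the presentation of the DAHA and is obtained from Cherednik's duality theorem
\cite{Ch1}. That theorem has a topological proof \cite{Io}, through fundamental groups of
orbit spaces, and algebraic proofs in \cite[3.5--3.7]{Mac} and \cite[4.13--4.18]{Hai}.
The argument of \cite{RY} also draws on the Bernstein-Lusztig relations, on the
independence of path for unfolded walks in the dual generators $T_j^\vee$, and on the braid
relations for the intertwiners.

In this paper none of these is assumed. We prove a two-term formula for the product of
$X^\mu T_uY^{\lambda^\vee}$ with $\tau_j^\vee$ (Proposition \ref{key}). For
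$\lambda^\vee=0$ it says that a step of a walk is a crossing or a fold. For $\mu=0$ and
$u=1$ it is the intertwining relation. To prove it we multiply on the left by a generator
$T_i$. The indices $i$ and $j$ each determine a wall. If the walls are not parallel then
$T_i$ moves each of the two terms to the right place, and there is nothing to compute. If
they are parallel then the check is one use of a quadratic relation. The proof takes about
a page, and no root system is treated separately. The Ram-Yip formulas follow as Theorems
\ref{main}, \ref{Ethm} and \ref{Pthm}. Apart from the defining relations, we use only
elementary facts about alcoves and reduced words \cite[Ch.\ IV--VI]{Bo}.

Several of the ideas have earlier sources. The final expansion into walks is that of
\cite{RY}. Lemma \ref{paths} is the independence theorem of Ram \cite{Ra} and G\"ortz
\cite{Go}, and the use of a distant alcove in its proof comes from \cite{Go}. Testing a
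formula for right multiplication against left multiplication is the classical way to
construct a Hecke algebra \cite[Ch.\ IV, \S2, Ex.\ 23]{Bo}. In the DAHA the compatibility
of the two sides underlies the bispectral equations of van Meer and Stokman \cite{vMS,vM},
where it is deduced from duality. Hecke operators governed by the position of an alcove
among parallel hyperplanes occur in \cite{Lu} and \cite{SSV}. Proposition \ref{key} can
itself be deduced from the known relations; the contribution here is its direct proof.
We make no claim about duality for the double affine braid group, which the formulas do
not require.

\section{Double affine Weyl groups and Hecke algebras}

In this section we fix notation, mostly that of \cite{RY}, and prove the alcove walk
formula in the DAHA.

\subsection{Double affine Weyl groups}

Let $R\subseteq\fh_\RR^*$ be a reduced irreducible root system with simple roots
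$\alpha_1,\ldots,\alpha_n$ and Weyl group $W_0$. Fix a lattice $\fh_\ZZ^*$ between the root
and weight lattices, a lattice $\fh_\ZZ$ between the coroot and coweight lattices, and an
integer $e>0$ with $\langle\fh_\ZZ,\fh_\ZZ^*\rangle\subseteq\frac1e\ZZ$. Each element of the
\emph{double affine Weyl group} $\widetilde W$ is uniquely of the form
$$a=q^rX^\mu uY^{\lambda^\vee},\qquad
r\in\tfrac1e\ZZ,\quad \mu\in\fh_\ZZ^*,\quad u\in W_0,\quad \lambda^\vee\in\fh_\ZZ .$$
Here $X$ and $Y$ are the two lattices written multiplicatively, $q^{1/e}$ is central, and
$$uX^\mu=X^{u\mu}u,\qquad uY^{\lambda^\vee}=Y^{u\lambda^\vee}u,\qquad
X^\mu Y^{\lambda^\vee}=q^{\langle\lambda^\vee,\mu\rangle}Y^{\lambda^\vee}X^\mu .$$
Call $u$ the \emph{direction} of $a$. Put $W=\{X^\mu u\}$, $W^\vee=\{uY^{\lambda^\vee}\}$
and $q=X^\delta=Y^{-d}$. For $y\in W^\vee$ and $z\in W$ define $y\mu$ and $z\lambda^\vee$ by
$yX^\mu y^{-1}=X^{y\mu}$ and $zY^{\lambda^\vee}z^{-1}=Y^{z\lambda^\vee}$.

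The group $\widetilde W$ acts on $\fh_\RR^*$, with $X$ acting by translations and $q$ and
$Y$ acting trivially. It also acts on $\fh_\RR$, with the roles of $X$ and $Y$ exchanged.
If $\delta$ and $d$ are read as the constant function $1$, then $y\mu$ and $z\lambda^\vee$
are given by the induced actions on affine functions. The fundamental alcoves are
\begin{align*}
A&=\{x\in\fh_\RR^*\ |\ 0<\langle x,\alpha^\vee\rangle<1\hbox{ for all roots $\alpha>0$}\},\\
A^\vee&=\{x\in\fh_\RR\ |\ 0<\langle x,\alpha\rangle<1\hbox{ for all roots $\alpha>0$}\}.
\end{align*}

Let $\theta$ be the highest root and let $\phi$ be the root whose coroot is highest. For
$1\le i\le n$ set $\theta_i=\phi_i=\alpha_i$ and $s_i=s_i^\vee=s_{\alpha_i}$, and set
$$\begin{array}{lll}
\theta_0=-\theta,\qquad &\alpha_0=\theta_0+\delta,\qquad &s_0=Y^{\theta^\vee}s_\theta,\\[2pt]
\phi_0=-\phi, &\alpha_0^\vee=\phi_0^\vee+d, &s_0^\vee=X^{\phi}s_\phi .
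\end{array}$$
Then, for $0\le i,j\le n$,
$$s_i\mu=\mu-\langle\mu,\theta_i^\vee\rangle\alpha_i\qquad\hbox{and}\qquad
s_j^\vee\lambda^\vee=\lambda^\vee-\langle\lambda^\vee,\phi_j\rangle\alpha_j^\vee .$$
The group $W^\vee$ is generated by the $s_i$ and the stabilizer $\Omega$ of $A^\vee$. The
only root hyperplane separating $yA^\vee$ from $ys_iA^\vee$ is the zero set of $y\alpha_i$.
This function takes values in $(0,1)$ on the first alcove and in $(-1,0)$ on the second. The
same statements hold for $W$, $s_j^\vee$, $\Omega^\vee$, $A$ and $\alpha_j^\vee$.

\subsection{Double affine Hecke algebras}

Let $q^{1/e}$ and $t_\alpha^{1/2}$, $\alpha\in R$, be indeterminates, with $t_\alpha$
depending only on the $W_0$-orbit of $\alpha$. Let $\KK$ be the field that they generate
over $\CC$ and put
$$\kappa_\alpha=t_\alpha^{-1/2}(1-t_\alpha).$$
The \emph{double affine Hecke algebra} $\widetilde H$ is the $\KK$-algebra generated by the
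groups $X$ and $\Omega$ and by invertible elements $T_0,\ldots,T_n$. The $T_i$ satisfy the
braid relations of the $s_i$. For $g\in\Omega$ one has $gX^\mu=X^{g\mu}g$, and
$gT_i=T_{i'}g$ when $g\alpha_i=\alpha_{i'}$. Finally,
\begin{gather}
T_iX^\mu=\begin{cases}
X^{s_i\mu}T_i,&\hbox{if $\langle\mu,\theta_i^\vee\rangle=0$,}\\
X^{s_i\mu}T_i^{-1},&\hbox{if $\langle\mu,\theta_i^\vee\rangle=1$,}
\end{cases}\label{TX}\\
T_i^{-1}-T_i=\kappa_{\theta_i},\label{quad}\\
T_iX^{\alpha_i}-X^{-\alpha_i}T_i^{-1}=\kappa_{\theta_i}.\label{quadX}
\end{gather}
Relation \eqref{quadX} is redundant if some $\omega\in\fh_\ZZ^*$ has
$\langle\omega,\theta_i^\vee\rangle=1$, as is always the case for the weight lattice.
Indeed, \eqref{TX} then gives $T_iX^{\alpha_i}=X^{s_i\omega}T_i^{-1}X^{-s_i\omega}$, so that
\eqref{quadX} is a conjugate of \eqref{quad}. Otherwise it has to be imposed, as in
\cite{Io}.

For $b\in W^\vee$ let $T_b$ be the product of generators along a reduced word for $b$. Then
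$T_{gb}=gT_b$, and $T_{s_ib}=T_i^{\pm1}T_b$ where $\pm$ is the sign of $b^{-1}\alpha_i$ on
$A^\vee$. The following lemma defines the elements $Y^{\lambda^\vee}$ of $\widetilde H$.

\begin{lemma}\label{paths}
There is a unique map $y\mapsto[y]$ from $W^\vee$ to $\widetilde H$ such that $[1]=1$ and,
for $g\in\Omega$ and $y$ of direction $u$,
\begin{equation}\label{rules}
[gy]=g[y],\qquad
[s_iy]=\begin{cases}T_i[y],&\hbox{if $u^{-1}\theta_i>0$,}\\
T_i^{-1}[y],&\hbox{if $u^{-1}\theta_i<0$.}\end{cases}
\end{equation}
It satisfies $[yY^{\lambda^\vee}]=[y][Y^{\lambda^\vee}]$, and $[u]=T_u$ for $u\in W_0$.
\end{lemma}

\begin{proof}
Applied from right to left, the rules attach an element of $\widetilde H$ to each word for
$y$. If $\nu^\vee$ is deep in the dominant chamber, then the sign on $A^\vee$ of
$$(yY^{\nu^\vee})^{-1}\alpha_i=y^{-1}\alpha_i+\langle\nu^\vee,u^{-1}\theta_i\rangle\delta$$
is that of $u^{-1}\theta_i$. So any given word for $y$ produces
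$T_{yY^{\nu^\vee}}T_{Y^{\nu^\vee}}^{-1}$ for all sufficiently deep $\nu^\vee$, and two words
for $y$ produce the same element. The rules involve only directions, so concatenating
words gives $[yY^{\lambda^\vee}]=[y][Y^{\lambda^\vee}]$. Along a reduced word for $u\in W_0$
all the exponents are $+1$.
\end{proof}

We write $Y^{\lambda^\vee}$ for $[Y^{\lambda^\vee}]$. These elements multiply as in the group
$Y$. For dominant $\lambda^\vee$ the proof gives $Y^{\lambda^\vee}=T_{Y^{\lambda^\vee}}$,
because lengths of dominant translations add; so they are the usual ones. Extend the bracket
to $\widetilde W$ by
$$[q^rX^\mu uY^{\lambda^\vee}]=q^rX^\mu T_uY^{\lambda^\vee},\qquad\hbox{so that}\qquad
[X^\mu aY^{\lambda^\vee}]=X^\mu[a]Y^{\lambda^\vee}.$$
For $z\in W$ we also write $X^z=[z]$. The two cases of \eqref{TX} now become one rule.

\begin{lemma}\label{strip}
Let $a\in\widetilde W$. Then $g[a]=[ga]$ for $g\in\Omega$. If the alcove $aA$ lies in the
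strip $S_i=\{x\ |\ 0<\langle x,\theta_i^\vee\rangle<1\}$, then $T_i[a]=[s_ia]$.
\end{lemma}

\begin{proof}
We may take $a=X^\mu y$, with $y\in W^\vee$ of direction $u$. First,
$gX^\mu[y]=X^{g\mu}[gy]=[ga]$. Next, $aA=\mu+uA$ lies in $S_i$ exactly when
$$\langle\mu,\theta_i^\vee\rangle=0\hbox{ and }u^{-1}\theta_i>0,\qquad\hbox{or}\qquad
\langle\mu,\theta_i^\vee\rangle=1\hbox{ and }u^{-1}\theta_i<0.$$
In both cases \eqref{TX} and \eqref{rules} give $T_iX^\mu[y]=X^{s_i\mu}[s_iy]=[s_ia]$.
\end{proof}

\subsection{Intertwiners}

Fix $j\in\{0,\ldots,n\}$. For $a\in\widetilde W$ let $h(a)$ be the integer such that
$h(a)<\phi_j<h(a)+1$ on the alcove $a^{-1}A^\vee$. Explicitly,
\begin{equation}\label{h}
h(q^rX^\mu uY^{\lambda^\vee})=\begin{cases}
-\langle\lambda^\vee,\phi_j\rangle,&\hbox{if $u\phi_j>0$,}\\
-\langle\lambda^\vee,\phi_j\rangle-1,&\hbox{if $u\phi_j<0$.}\end{cases}
\end{equation}
Abbreviate $Z=Y^{\alpha_j^\vee}$ and $\kappa=\kappa_{\phi_j}$, and define
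$$N_j=[s_j^\vee](1-Z^{-1})+\kappa Z^{h(1)}.$$
This will be the numerator of the intertwiner $\tau_j^\vee$.

\begin{prop}\label{key}
For all $a\in\widetilde W$ and $g^\vee\in\Omega^\vee$,
$$[a]N_j=[as_j^\vee](1-Z^{-1})+\kappa[a]Z^{h(a)}\qquad\hbox{and}\qquad
[a][g^\vee]=[ag^\vee].$$
\end{prop}

\begin{proof}
Let $\Phi(a)$ be the right side of either identity. We must show that $\Phi(a)=[a]\Phi(1)$.
Since $\Phi(q^rX^\mu a)=q^rX^\mu\Phi(a)$, it suffices to check that $\Phi$ obeys the rules
\eqref{rules} on $W^\vee$. Lemma \ref{strip} and $h(gy)=h(y)$ give $\Phi(gy)=g\Phi(y)$.
The two rules for $s_i$ are exchanged by $y\mapsto s_iy$. So it remains to prove that
$$T_i\Phi(y)=\Phi(s_iy)\qquad\hbox{when $y\in W^\vee$ has direction $u$ and
$u^{-1}\theta_i>0$.}$$
For such $y$ we have $yA=uA\subseteq S_i$ and $T_i[y]=[s_iy]$.

For the second identity, this follows from Lemma \ref{strip} because $yg^\vee A=yA$. For the
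first, put $h=h(y)$, $h'=h(s_iy)$ and $\Delta=T_i[ys_j^\vee]-[s_iys_j^\vee]$. The claim is
that
\begin{equation}\label{claim}
\Delta\,(1-Z^{-1})=\kappa\,[s_iy]\,(Z^{h'}-Z^{h}).
\end{equation}

\smallskip\noindent
\emph{Case 1: $u^{-1}\theta_i\ne\pm\phi_j$.}
The wall between $yA$ and $ys_j^\vee A$ has linear part $u\phi_j^\vee$, so it is not a
boundary of $S_i$. Hence $ys_j^\vee A\subseteq S_i$, and $\Delta=0$ by Lemma \ref{strip}. The
wall between $y^{-1}A^\vee$ and $y^{-1}s_iA^\vee$ has linear part $u^{-1}\theta_i$, so it is
not a level set of $\phi_j$. Hence $h'=h$, and both sides of \eqref{claim} vanish.

\smallskip
In the other cases $\kappa_{\theta_i}=\kappa$. The function $y^{-1}\alpha_i$ has linear part
$\pm\phi_j$, and its values lie in $(0,1)$ on $y^{-1}A^\vee$ and in $(-1,0)$ on
$y^{-1}s_iA^\vee$. This determines both $y^{-1}\alpha_i$ and $h'$ in terms of $h$. The element
$y^{-1}s_iy$ is the reflection in the zero set of $y^{-1}\alpha_i$.

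\smallskip\noindent
\emph{Case 2: $u^{-1}\theta_i=\phi_j$.}
Then $\phi_j>0$, so $j\ne0$. We have $y^{-1}\alpha_i=\alpha_j-h\delta$ and $h'=h-1$.
Therefore $y^{-1}s_iy=Z^hs_j^\vee$, which gives $ys_j^\vee=s_iyZ^h$ and $s_iys_j^\vee=yZ^h$.
By \eqref{quad},
$$\Delta=(T_i-T_i^{-1})[s_iy]Z^h=-\kappa[s_iy]Z^h,$$
and \eqref{claim} follows.

\smallskip\noindent
\emph{Case 3: $u^{-1}\theta_i=-\phi_j$.}
Then $j=0$ and $Z^{-1}=qY^{\phi^\vee}$. We have $y^{-1}\alpha_i=\phi+(h+1)\delta$ and
$h'=h+1$. Therefore
$$y^{-1}X^{\alpha_i}s_iy=(q^{h'}X^\phi)(s_\phi Y^{h'\phi^\vee})=s_0^\vee Z^{-h'},$$
which gives $ys_0^\vee=X^{\alpha_i}s_iyZ^{h'}$ and $s_iys_0^\vee=X^{-\alpha_i}yZ^{h'}$. By
\eqref{quadX},
$$\Delta=(T_iX^{\alpha_i}-X^{-\alpha_i}T_i^{-1})[s_iy]Z^{h'}=\kappa[s_iy]Z^{h'},$$
and \eqref{claim} follows again.
\end{proof}

Two special cases of the proposition are needed. Taking $a=z\in W$, of direction $u$, gives
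$X^z[g^\vee]=X^{zg^\vee}$ and
\begin{equation}\label{step}
X^zN_j=X^{zs_j^\vee}(1-Y^{-\alpha_j^\vee})+\begin{cases}
X^z\kappa_{\phi_j},&\hbox{if $u\phi_j>0$,}\\
X^z\kappa_{\phi_j}Y^{-\alpha_j^\vee},&\hbox{if $u\phi_j<0$.}\end{cases}
\end{equation}
Now take $a=Y^{\lambda^\vee}$. Then $as_j^\vee=s_j^\vee Y^{s_j^\vee\lambda^\vee}$, and
$aZ^{h(a)}=Z^{h(1)}Y^{s_j^\vee\lambda^\vee}$ by \eqref{h}. So
\begin{equation}\label{inter}
Y^{\lambda^\vee}N_j=N_jY^{s_j^\vee\lambda^\vee},\qquad\hbox{and likewise}\qquad
Y^{\lambda^\vee}[g^\vee]=[g^\vee]Y^{(g^\vee)^{-1}\lambda^\vee}.
\end{equation}

The intertwiners have denominators. They belong to the algebra $\widehat H$ obtained from
$\widetilde H$ by inverting the nonzero elements of $\KK[Y]$, and are given by
$$\tau_j^\vee=N_j(1-Y^{-\alpha_j^\vee})^{-1}.$$
Remark \ref{same} checks that these $\tau_j^\vee$, and the elements $X^z$, are those of
\cite{RY}.

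\subsection{Alcove walks}

Let $v,w\in W$ and fix a reduced word $\vec w=g^\vee s_{i_1}^\vee\cdots s_{i_\ell}^\vee$ for
$w$, with $g^\vee\in\Omega^\vee$. Put
$$\tau_w^\vee=[g^\vee]\tau_{i_1}^\vee\cdots\tau_{i_\ell}^\vee,\qquad
\beta_k^\vee=s_{i_\ell}^\vee\cdots s_{i_{k+1}}^\vee\alpha_{i_k}^\vee,\qquad
t_{\beta_k^\vee}=t_{\phi_{i_k}}.$$
Let $\cB(v,\vec w)$ be the set of \emph{alcove walks} $p=(z_0,\ldots,z_\ell)$ in which
$z_0=vg^\vee$ and the $k$th step is either a \emph{crossing}, $z_k=z_{k-1}s_{i_k}^\vee$, or a
\emph{fold}, $z_k=z_{k-1}$. Write $\en(p)=z_\ell$. A fold at step $k$ is \emph{positive} if
$u\phi_{i_k}>0$, where $u$ is the direction of $z_k$, and \emph{negative} otherwise. Thus it is
positive when $z_kA$ is on the positive side of the wall in the periodic orientation of
\cite{RY}. Let $f^+(p)$ and $f^-(p)$ be the sets of positions of the positive and negative
folds.

\begin{thm}\label{main}
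For all $v,w\in W$ and every reduced word $\vec w$ for $w$,
$$X^v\tau_w^\vee=\sum_{p\in\cB(v,\vec w)}X^{\en(p)}
\prod_{k\in f^+(p)}\frac{t_{\beta_k^\vee}^{-1/2}(1-t_{\beta_k^\vee})}{1-Y^{-\beta_k^\vee}}
\prod_{k\in f^-(p)}\frac{t_{\beta_k^\vee}^{-1/2}(1-t_{\beta_k^\vee})Y^{-\beta_k^\vee}}
{1-Y^{-\beta_k^\vee}} .$$
\end{thm}

\begin{proof}
Let $N_{\vec w}=[g^\vee]N_{i_1}\cdots N_{i_\ell}$, so that
$X^vN_{\vec w}=X^{vg^\vee}N_{i_1}\cdots N_{i_\ell}$. For $k=1,\ldots,\ell$ in turn, apply
\eqref{step} to $N_{i_k}$, and use \eqref{inter} to move the resulting factor in $Y$ past
$N_{i_{k+1}}\cdots N_{i_\ell}$. The move changes $\alpha_{i_k}^\vee$ into $\beta_k^\vee$. We
obtain, in $\widetilde H$,
\begin{equation}\label{cleared}
X^vN_{\vec w}=\sum_{p\in\cB(v,\vec w)}X^{\en(p)}
\prod_{k\notin f^\pm(p)}(1-Y^{-\beta_k^\vee})
\prod_{k\in f^+(p)}\kappa_{\phi_{i_k}}
\prod_{k\in f^-(p)}\kappa_{\phi_{i_k}}Y^{-\beta_k^\vee},
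\end{equation}
where the first product runs over the crossings. The same move shows that
$N_{\vec w}=\tau_w^\vee D$ with $D=\prod_{k}(1-Y^{-\beta_k^\vee})$. Multiply \eqref{cleared}
on the right by $D^{-1}$.
\end{proof}

The next two remarks recover facts that are inputs in \cite{RY}. They were not used above.

\begin{remark}\label{same}
Set $T_j^\vee=T_j$ for $j\ne0$ and $T_0^\vee=(X^\phi T_{s_\phi})^{-1}$. Then
\begin{equation}\label{tau}
\tau_j^\vee=T_j^\vee+\frac{\kappa_{\phi_j}}{1-Y^{-\alpha_j^\vee}}
=(T_j^\vee)^{-1}+\frac{\kappa_{\phi_j}Y^{-\alpha_j^\vee}}{1-Y^{-\alpha_j^\vee}},
\end{equation}
which is the definition in \cite{RY}. For $j\neq 0$ the first expression is our definition and
the second follows from \eqref{quad}. For $j=0$ the second is our definition and the first is
\eqref{step} with $z=s_0^\vee$. Comparing \eqref{tau} with \eqref{step} gives
$X^{zs_j^\vee}=X^z(T_j^\vee)^{\pm1}$, where $\pm$ is the sign of $u\phi_j$. So $X^z$ is the
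signed product along any unfolded walk to $z$, as in \cite{RY}.
\end{remark}

\begin{remark}
The element $\tau_w^\vee$ is independent of the reduced word. To see this, fix one reduced
word for each $z\in W$, and let $\tau'$ come from a second reduced word for $w$. By Theorem
\ref{main} with $v=1$, each $\tau_z^\vee$ is $X^z$ plus a right $\KK(Y)$-linear combination
of elements $X^{z'}$ with $z'$ shorter than $z$. The same holds for $\tau'$, with $z=w$. By
induction on length, $\tau_w^\vee-\tau'$ is a combination of the $\tau_z^\vee$ with $z$
shorter than $w$. By \eqref{inter}, left multiplication by $Y^{\lambda^\vee}$ has eigenvalue
$Y^{z^{-1}\lambda^\vee}$ on $\tau_z^\vee$ and eigenvalue $Y^{w^{-1}\lambda^\vee}$ on
$\tau_w^\vee-\tau'$. Distinct elements of $W$ give distinct characters, so
$\tau_w^\vee-\tau'=0$.
\end{remark}

\section{Macdonald polynomials}

In this section we apply \eqref{cleared} to the generator of the polynomial representation.

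Let $H\subseteq\widetilde H$ be the subalgebra generated by $\Omega$ and $T_0,\ldots,T_n$. The
\emph{polynomial representation} is $\Ind_H^{\widetilde H}(\one)$, where
$T_i\one=t_{\theta_i}^{1/2}\one$ and $g\one=\one$ for $g\in\Omega$. For $u\in W_0$ define
$t_u^{1/2}$ by $T_u\one=t_u^{1/2}\one$. If $\lambda^\vee$ is dominant, then a reduced word for
$Y^{\lambda^\vee}$ crosses $\langle\lambda^\vee,\alpha\rangle$ hyperplanes with linear part
$\alpha$, for each root $\alpha>0$. Hence, for dominant $\lambda^\vee$ and then for all
$\lambda^\vee$,
$$Y^{\lambda^\vee+rd}\one
=q^{-r}\prod_{\alpha>0}t_\alpha^{\langle\lambda^\vee,\alpha\rangle/2}\,\one .$$
Following \cite{RY}, we denote this scalar by $q^{\langle\lambda^\vee+rd,\rho_c\rangle}$. It
is not $1$ when $\lambda^\vee$ is a coroot, because a coroot has nonzero height. So the
denominator $D$ in Theorem \ref{main} acts on $\one$ by a nonzero scalar, and
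$\tau_w^\vee\one=N_{\vec w}D^{-1}\one$ makes sense.

For $\mu\in\fh_\ZZ^*$ let $w=X^\mu m$ be the shortest element of the coset $X^\mu W_0$, and
let $\vec w$ be any reduced word for it. The \emph{nonsymmetric Macdonald polynomial} is
$E_\mu=\tau_w^\vee\one$. For a walk $p$ of type $\vec w$ write $\en(p)=X^{\wt(p)}\dir(p)$ with
$\dir(p)\in W_0$, and put
$$C(p)=\prod_{k\in f^+(p)}
\frac{t_{\beta_k^\vee}^{-1/2}(1-t_{\beta_k^\vee})}{1-q^{\langle-\beta_k^\vee,\rho_c\rangle}}
\prod_{k\in f^-(p)}
\frac{t_{\beta_k^\vee}^{-1/2}(1-t_{\beta_k^\vee})\,q^{\langle-\beta_k^\vee,\rho_c\rangle}}
{1-q^{\langle-\beta_k^\vee,\rho_c\rangle}} .$$

\begin{thm}\label{Ethm}
For $\mu\in\fh_\ZZ^*$ and $v\in W_0$,
$$T_vE_\mu=\sum_{p\in\cB(v,\vec w)}C(p)\,t_{\dir(p)}^{1/2}\,X^{\wt(p)}\one .$$
In particular, $E_\mu$ is the sum over the walks in $\cB(1,\vec w)$.
\end{thm}

\begin{proof}
Apply \eqref{cleared} to $\one$ and divide by the eigenvalue of $D$. Then use $X^v=T_v$ and
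$X^{\en(p)}\one=t_{\dir(p)}^{1/2}X^{\wt(p)}\one$.
\end{proof}

\begin{remark}
The definition of $E_\mu$ is that of \cite{RY}. It agrees with the definition by eigenvalues,
as follows. The $X^\nu\one$ form a basis of the polynomial representation
\cite[Ch.\ 4]{Mac}. In $\cB(1,\vec w)$ the unfolded walk contributes $t_m^{1/2}X^\mu\one$, and
every other walk ends at an element shorter than $w$. By triangularity the $E_\mu$ are also a
basis. By \eqref{inter},
$$Y^{\lambda^\vee}E_\mu
=q^{-\langle\lambda^\vee,\mu\rangle}q^{\langle m^{-1}\lambda^\vee,\rho_c\rangle}E_\mu,$$
and these eigenvalues determine $\mu$. So $t_m^{-1/2}E_\mu$ is the only eigenvector with these
eigenvalues in which $X^\mu\one$ has coefficient $1$.
\end{remark}

Let $w_0$ be the longest element of $W_0$. For dominant $\mu$, the \emph{symmetric Macdonald
polynomial}, normalized as in \cite{RY}, is
$$P_\mu=\sum_{v\in W_0}t_{w_0v}^{-1/2}\,T_vE_\mu .$$

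\begin{thm}\label{Pthm}
For dominant $\mu\in\fh_\ZZ^*$,
$$P_\mu=\sum_{v\in W_0}\ \sum_{p\in\cB(v,\vec w)}
C(p)\,t_{w_0v}^{-1/2}\,t_{\dir(p)}^{1/2}\,X^{\wt(p)}\one .$$
\end{thm}

\begin{proof}
Multiply the formula of Theorem \ref{Ethm} by $t_{w_0v}^{-1/2}$ and sum over $v$.
\end{proof}

\section{Examples}

In both examples $j=0$ and $Z=Y^{\alpha_0^\vee}$. There is one parameter $t$, and
$\kappa=t^{-1/2}(1-t)$.

\subsection{Type $A_1$}

All walls are parallel. We have $\theta=\phi=\alpha$, $Y^{\alpha^\vee}=T_0T_1$ and
$Z^{-1}=qY^{\alpha^\vee}$. Two applications of Case 3, first with $i=1$ and then with $i=0$,
give
\begin{align*}
N_0&=X^\alpha T_1(1-Z^{-1})+\kappa Z^{-1},\\
T_1N_0&=X^{-\alpha}(1-Z^{-1})+\kappa T_1,\\
T_0T_1N_0&=q^{-2}X^\alpha T_1Y^{-\alpha^\vee}(1-Z^{-1})+\kappa q^{-1}.
\end{align*}
The last line is the intertwining relation $Y^{\alpha^\vee}N_0=N_0\,q^{-2}Y^{-\alpha^\vee}$.
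The first two lines contain the four walks for $P_\alpha$. Since $Z^{-1}\one=qt\one$,
$$P_\alpha=\frac{(t^{-1/2}+T_1)N_0\one}{1-qt}
=\Big(X^\alpha+X^{-\alpha}+\frac{(1+q)(1-t)}{1-qt}\Big)\one .$$

\subsection{Type $A_2$}

Here $\theta=\phi=\alpha_1+\alpha_2$. Take $y=s_1s_2$ and $i=0$. Then
$y^{-1}\theta_0=\alpha_2$, so we are in Case 1. By \eqref{step},
$$T_1T_2N_0=X^{-\alpha_1}T_2(1-Z^{-1})+\kappa T_1T_2 .$$
The alcoves of $s_1s_2$ and $X^{-\alpha_1}s_2$ both lie in $S_0$, and Lemma \ref{strip} gives
$$T_0T_1T_2=T_1Y^{\alpha_2^\vee}\qquad\hbox{and}\qquad
T_0X^{-\alpha_1}T_2=q^{-1}X^{\alpha_2}T_2T_1Y^{-\alpha_1^\vee}.$$
Multiplying by $T_0$ term by term therefore yields
$$T_1Y^{\alpha_2^\vee}N_0
=\big(X^{\alpha_2}T_2T_1(1-Z^{-1})+\kappa T_1Z^{-1}\big)\,q^{-1}Y^{-\alpha_1^\vee}
=T_1N_0\,Y^{s_0^\vee\alpha_2^\vee}.$$
After cancelling $T_1$ this is the intertwining relation for $Y^{\alpha_2^\vee}$, one of the
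relations that \cite{RY} takes from the duality theorem.

\end{document}
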